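\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Leray solutions and heat flows]
{On the asymptotic heat flow of a Leray solution and the genericity of
two-sided decay at every algebraic rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Leray solution $u$ of the unforced Navier--Stokes
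equations in $\R^n$, $n\ge2$, satisfies
$\|u(t)-e^{t\Delta}w\|_{L^2}=O(\|u(t)\|_{L^2}^2)$ for a suitable solenoidal
field $w$. Nothing is assumed about the decay of $u$, and the exponent $2$ is
optimal. Conversely, every solenoidal heat flow of finite energy is the
asymptotic profile of a smooth solution. As an application, among the solutions
that decay like $O(t^{-\alpha})$, the lower bound
$\|u(t)\|_{L^2}\gtrsim t^{-\alpha}$ is generic for every $\alpha>0$.
Brandolese, Perusato and Zingano proved this for $\alpha<(n+2)/4$. At
$\alpha=(n+2)/4$ we use their topology. For larger $\alpha$ that topology cannot
be defined, and we use distances between the solutions themselves.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a Leray solution of the unforced Navier--Stokes equations in $\R^n$,
with datum $u_0$, and let $\alpha_*=(n+2)/4$. For $0<\alpha\le\alpha_*$, the
$L^2$-norm of $u(t)$ is $O(t^{-\alpha})$ exactly when that of $e^{t\Delta}u_0$
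is. One implication is Wiegner's theorem \cite{W}. The other is due to
Skal\'ak \cite{Sk14}, and Brandolese, Perusato and Zingano \cite{BPZ} gave a
short proof of it in all dimensions. They deduced that, for $\alpha<\alpha_*$, a
generic solution with this decay also obeys the matching lower bound. These
results compare $u$ with $e^{t\Delta}u_0$, and that comparison breaks down at
the rate $t^{-\alpha_*}$, where the nonlinear term becomes visible \cite{MS}.
Slower, non-algebraic rates were recently treated by Brandolese, Pageard and
Perusato \cite{BPP}. In the plane they obtain, in particular,
$\|u(t)-e^{t\Delta}u_0\|_{L^2}=O(\Phi(t)^2)$ when
$\|e^{t\Delta}u_0\|_{L^2}=O(\Phi(t))$, provided $\Phi$ decreases to zero and
$t^{-1}\int_0^t\Phi^2\lesssim\Phi(t)^2$.

The aim of this paper is to remove all restrictions on the rate, by correcting
the datum of the heat flow. We show that \emph{every Leray solution is a heat
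flow up to a quadratic error} (Theorem~\ref{th:A}), and that \emph{every heat
flow is the asymptotic profile of a solution} (Theorem~\ref{th:B}). The two
equations therefore have exactly the same laws of energy decay.

Our main application is that \emph{two-sided algebraic bounds are generic for
every $\alpha>0$}. Theorem~\ref{th:end} settles the endpoint $\alpha=\alpha_*$
in the topology of \cite{BPZ}. Beyond it, the inverse Wiegner theorem is false
and that topology is no longer defined. Theorem~\ref{th:gen} covers all
$\alpha>0$ and all $n\ge2$, for a complete pseudometric that measures the
distance between solutions at large times. When $n=2$ it also holds for the
metric $\sup_t(1+t)^\alpha\|u(t)-u'(t)\|_{L^2}$. We do not know whether the
latter statement is true for $n\ge3$, and we do not treat external forces.

Decay faster than $t^{-\alpha_*}$ has been obtained by imposing symmetries
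\cite{B04}, on invariant manifolds of localized vorticities \cite{GW1,GW2}, and
by means of a control force \cite{BO,BP}. Exponentially decaying solutions of
evolution equations were studied by Scarpellini \cite{Sca}, and we do not claim
their mere existence as new. Theorem~\ref{th:A} is a continuous-spectrum
counterpart of the theorem of Foias and Saut \cite{FS} that a flow in a bounded
domain is asymptotic to a decaying Stokes eigenmode; see also \cite{GGH}. In
$\R^3$, Skal\'ak \cite{Sk09} showed that the energy of a nonzero solution
concentrates in frequency. Our proofs use the classical Lyapunov--Perron
formula. As there is no spectral gap, we let the spectral cutoff move with the
time that the solution needs to lose half of its norm.

\bigskip
\paragraph{\bf Notations.}
We write $\|\cdot\|$ for the $L^2(\R^n)$-norm, $L^2_\sigma$ for the real
solenoidal fields in $L^2$, and $\PP$ for the Leray projector, with symbol
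$\PP(\xi)$. The Fourier transform is unitary. For $\mu>0$, $P_\mu$ is the
Fourier projection on $\{|\xi|^2\le\mu\}$ and $Q_\mu=1-P_\mu$; the operator
$e^{t\Delta}P_\mu$ makes sense for all real $t$. We set
\[
\gamma=\frac{n-2}4=\alpha_*-1,\qquad E(s)=\sup_{t\ge s}\|u(t)\|.
\]
By $A\lesssim B$ we mean $A\le CB$ with $C$ independent of time, and $A\sim B$
means $A/B\to1$.

\section{Direct and inverse Wiegner's theorems at arbitrary rates}

For $n\ge2$ we consider the system
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta u,\qquad \dv u=0,\qquad
u(0)=u_0\in L^2_\sigma .
\end{equation}
A \emph{Leray solution} is a weak solution in
$C_w([0,\infty),L^2_\sigma)\cap L^2((0,\infty),\dot H^1)$ such that
\begin{equation}\label{SEI}
\|u(t)\|^2+2\int_s^t\|\nabla u\|^2\dd\sigma\le\|u(s)\|^2\qquad\text{for all }t>s,
\end{equation}
for $s=0$ and almost every $s>0$. Such times $s$ will be called \emph{good}.
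Leray solutions exist for all data if $n\le4$, and $\|u(t)\|\to0$; see
\cite{L,W}. For $n\ge5$, the papers \cite{W,BPZ} work instead with limits of
approximate solutions. We require \eqref{SEI} in every dimension, except in
Theorems~\ref{th:W} and~\ref{th:end}. Every weak solution satisfies, for
$0\le s\le t$,
\begin{equation}\label{Duh}
\widehat u(\xi,t)=e^{-(t-s)|\xi|^2}\widehat u(\xi,s)
-i\PP(\xi)\int_s^te^{-(t-\sigma)|\xi|^2}\,
\widehat{u\otimes u}(\xi,\sigma)\,\xi\dd\sigma .
\end{equation}
This section is devoted to the following two results.

\begin{Theorem}\label{th:A}
Let $n\ge2$ and let $u$ be a Leray solution.
\begin{itemize}
\item[(i)] There exist $w\in L^2_\sigma$ and $C>0$ such that, for all large $t$,
\[
\|u(t)-e^{t\Delta}w\|\le C\|u(t)\|^2 .
\]
\item[(ii)] If $\|u(t)\|=O(t^{-\alpha})$ for some $\alpha>0$, there exists
$w\in L^2_\sigma$ with $\|u(t)-e^{t\Delta}w\|=O(t^{-2\alpha-\gamma})$.
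\end{itemize}
\end{Theorem}

\begin{Theorem}\label{th:B}
Let $n\ge2$ and $0\ne w\in L^2_\sigma$.
\begin{itemize}
\item[(i)] There is a smooth Leray solution with
$\|u(t)-e^{t\Delta}w\|=o(\|e^{t\Delta}w\|)$.
\item[(ii)] If $n\le4$, then for every $\epsilon>0$ there are $c>0$ and a Leray
solution with
\[
\|u(0)-w\|\le\epsilon,\qquad
\|u(t)-e^{t\Delta}w\|=o\bigl(\|e^{t\Delta}w\|+e^{-ct}\bigr).
\]
\end{itemize}
\end{Theorem}

They should be compared with the known statement for $w=u_0$, which we will need
only for Theorem~\ref{th:end}.

\begin{Theorem}[\cite{W,Sk14,BPZ}]\label{th:W}
Let $0<\alpha\le\alpha_*$ and let $u$ be a Leray solution in the sense of
\cite{BPZ}. Then $\|u(t)\|=O(t^{-\alpha})$ if and only if
$\|e^{t\Delta}u_0\|=O(t^{-\alpha})$. In that case $\|u(t)-e^{t\Delta}u_0\|$ is
$O(t^{-2\alpha-\gamma})$ if $\alpha<\frac12$, is $O(t^{-\alpha_*}\log t)$ if
$\alpha=\frac12$, and is $O(t^{-\alpha_*})$ if $\alpha>\frac12$.
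\end{Theorem}

For $n\ge3$, let $S_\delta(t)$ be the flow of Leray's regularized system, in
which $u\cdot\nabla u$ is replaced by $(J_\delta u)\cdot\nabla u$. Here
$J_\delta$ is the convolution with a nonnegative, compactly supported mollifier.
Our first lemma is Wiegner's argument, based on Schonbek's Fourier splitting
\cite{Sch}, with the constants kept uniform.

\begin{Lemma}\label{lem:step}
There is $C_0=C_0(n)$ such that every Leray solution, and every solution of the
regularized system, satisfies
\begin{equation}\label{step}
\|u(t)-e^{(t-s)\Delta}u(s)\|\le C_0(t-s)^{-\gamma}E(s)^2
\qquad\text{for all }0\le s<t.
\end{equation}
\end{Lemma}

\begin{proof}
We will use \eqref{SEI} only at almost every time, so we may translate time and
take $s=0$. Let $M=E(0)$, $v=e^{t\Delta}u(0)$, $\theta=u-v$ and
$y=\|\theta\|^2$. Add \eqref{SEI} to the energy equality for $v$, and subtract
twice the equation of $u$ tested against $v$. Since
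$\langle u\cdot\nabla v,v\rangle=0$ and
$\|\nabla v\|_\infty\le Ct^{-\gamma-1}M$, we get, in $\mathcal D'(0,\infty)$,
\[
y'+2\|\nabla\theta\|^2\le2\|\nabla v\|_\infty\|u\|\,\|\theta\|
\le\frac n{2t}\,y+Ct^{-2\gamma-1}M^4 .
\]
By \eqref{Duh}, $|\widehat\theta(\xi,t)|\le C|\xi|tM^2$. With $\mu=n/(2t)$, this
gives
\[
2\|\nabla\theta\|^2\ge2\mu\bigl(y-\|P_\mu\theta\|^2\bigr)
\ge\frac nt\,y-Ct^{-2\gamma-1}M^4 .
\]
As $n/2=2\gamma+1$, we find $(t^{n/2}y)'\le CM^4$. Hence
$y\le Ct^{-2\gamma}M^4$ for almost every $t$, and for all $t$ by weak
continuity. The regularized system is treated in the same way, because
$\|J_\delta u\|\le\|u\|$.
\end{proof}

We will work along sequences of times $t_0<t_1<\cdots$ whose steps
$\tau_k=t_{k+1}-t_k$ are \emph{nondecreasing}. By \eqref{step}, for any heat
flow $v$,
\begin{equation}\label{between}
\|u(t)-v(t)\|\le\|u(t_k)-v(t_k)\|+C_0\tau_k^{-\gamma}E(t_k)^2
\qquad\text{for }t\ge t_{k+1}.
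\end{equation}
Given $\beta>1$, put $\mu_j=(\log\beta)/\tau_j$. For a sequence
$r=(r_j)_{j\ge0}$ in $L^2_\sigma$, define
\[
(\G r)_k=\sum_{j<k}e^{(t_k-t_{j+1})\Delta}Q_{\mu_j}r_j
-\sum_{j\ge k}e^{(t_k-t_{j+1})\Delta}P_{\mu_j}r_j .
\]

\begin{Lemma}\label{lem:G}
\textup{(a)} We have
\[
\|(\G r)_k\|\le\sum_{j<k}\beta^{j+1-k}\|r_j\|
+\sum_{j\ge k}\beta^{j+1-k}\|P_{\mu_j}r_j\|.
\]
\textup{(b)} If $t_k=(2^k-1)T$, $\beta=e$ and $\|r_j\|\le A2^{-\sigma j}$ with
$\sigma>0$, then $\|(\G r)_k\|\le C_\sigma A2^{-\sigma k}$.

\noindent\textup{(c)} When the series converge, the solutions of
$a_{k+1}=e^{\tau_k\Delta}a_k+r_k$ are exactly the sequences
$a_k=e^{(t_k-t_0)\Delta}b+(\G r)_k$ with $b\in L^2_\sigma$.
\end{Lemma}

\begin{proof}
For $j<k$ we have $t_k-t_{j+1}\ge(k-1-j)\tau_j$, and for $j\ge k$ we have
$t_{j+1}-t_k\le(j+1-k)\tau_j$. This gives (a). In case (b),
$t_k-t_{j+1}=(2^{k-j}-2)\tau_j$, so
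$\|(\G r)_k\|\le\sum_{j<k}e^{2-2^{k-j}}\|r_j\|+e^2\sum_{j\ge k}\|r_j\|$.
Finally, $(\G r)_{k+1}-e^{\tau_k\Delta}(\G r)_k=Q_{\mu_k}r_k+P_{\mu_k}r_k=r_k$,
which gives (c).
\end{proof}

These two lemmas already yield Theorem~\ref{th:A}\,(i) with a smaller exponent.
We will often use that the norm of a nonzero heat flow is a log-convex function
of time. In particular it decays at most exponentially.

\begin{Proposition}\label{prop:first}
Let $u$ be a Leray solution with $E(s)>0$ for all $s$. There are $\mu>0$ and
$0\ne w_1=P_\mu w_1\in L^2_\sigma$ such that $v=e^{t\Delta}w_1$ satisfies
$\|u(t)-v(t)\|\lesssim\|v(t)\|^{7/6}$ for all $t\ge0$.
\end{Proposition}

\begin{proof}
For $a\ne0$, define $h(a)>0$ by $\|e^{h(a)\Delta}a\|=\frac12\|a\|$. Taking a
supremum over later times in \eqref{step}, we get
\begin{equation}\label{Estep}
E(t)\le\|e^{(t-s)\Delta}u(s)\|+C_0(t-s)^{-\gamma}E(s)^2 .
\end{equation}

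\emph{Step 1.} Let $\eta=10^{-3}/(4C_0)$. At a good time, $\|u(s)\|=E(s)>0$. We
claim that there is a good time $t_0$ with $h(u(t_0))^{-\gamma}E(t_0)\le\eta$.
For $n=2$ this follows from $E\to0$. Let $n\ge3$ and suppose that the claim is
false. Then $h(u(s))<\tau(s):=(E(s)/\eta)^{1/\gamma}$ for every good $s$, and
\eqref{Estep} gives $E(s+\tau(s))\le\frac34E(s)$. Choose good times $s_0=0$ and
$s_{m+1}\in[s_m+\tau(s_m),s_m+2\tau(s_m)]$. Both $E(s_m)$ and $\tau(s_m)$ tend
to zero geometrically. So $s_m$ has a finite limit, at which $E$ vanishes. This
is a contradiction.

\emph{Step 2.} Starting from $t_0$, with $\tau_{-1}=0$, define inductively
\begin{gather*}
a_k=u(t_k),\qquad N_k=\|a_k\|,\qquad \tau_k=\max\{\tau_{k-1},h(a_k)\},\qquad
t_{k+1}=t_k+\tau_k,\\
q_k=\|e^{\tau_k\Delta}a_k\|/N_k\le\tfrac12,\qquad
\epsilon_k=4C_0\tau_0^{-\gamma}N_k,\qquad r_k=a_{k+1}-e^{\tau_k\Delta}a_k .
\end{gather*}
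Thus $\epsilon_0\le10^{-3}$. We claim that, for all $k$,
\begin{equation}\label{ind}
E(t_k)\le2N_k,\qquad q_k\ge\tfrac12-5\sum_{j<k}\epsilon_j,\qquad
\tfrac25N_j\le N_{j+1}\le\tfrac59N_j\quad(j<k).
\end{equation}
This is clear for $k=0$. If it holds for $k$, then $\epsilon_k\le10^{-3}$ and
$q_k\ge0.48$. By \eqref{step} and \eqref{Estep},
\[
\|r_k\|\le\epsilon_kN_k,\qquad
(q_k-\epsilon_k)N_k\le N_{k+1}\le E(t_{k+1})\le(q_k+\epsilon_k)N_k .
\]
This gives the first and third conditions for $k+1$. If $\tau_{k+1}=h(a_{k+1})$,
then $q_{k+1}=\frac12$. Otherwise $\tau_{k+1}=\tau_k$. By log-convexity
$\|e^{2\tau_k\Delta}a_k\|\ge q_k^2N_k$, and so
\[
q_{k+1}\ge\frac{q_k^2-\epsilon_k}{q_k+\epsilon_k}\ge q_k-5\epsilon_k .
\]
This proves \eqref{ind}.

\emph{Step 3.} We have $\|r_j\|\lesssim(25/81)^j$. Lemma~\ref{lem:G} with
$\beta=3$ gives a heat flow $V(t)=e^{(t-t_0)\Delta}b$ with
$\|a_k-V(t_k)\|\lesssim3^{-k}$. Since $(5/2)^{7/6}<3$, we have
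$3^{-k}\lesssim N_k^{7/6}$. Hence $\|V(t_k)\|\sim N_k$, and $b\neq0$. By
\eqref{between} and \eqref{ind}, for large $k$ and $t\in[t_{k+1},t_{k+2}]$,
\[
\|u(t)-V(t)\|\lesssim N_k^{7/6}\lesssim\|V(t_{k+2})\|^{7/6}\le\|V(t)\|^{7/6}.
\]
As $V$ decays at most exponentially, $\|Q_\mu V(t)\|=O(\|V(t)\|^2)$ if $\mu$ is
large. Take $w_1=e^{-t_0\Delta}P_\mu b$. The estimate holds for large $t$, and
then for all $t\ge0$ with a larger constant.
\end{proof}

To reach the exponent $2$ we must handle a resonance: if $v$ decays like
$e^{-\lambda t}$, then $v\cdot\nabla v$ is resonant at the frequencies
$|\xi|^2=2\lambda$. We exploit the fact that the spectrum of $v$ then lies near
a sphere. For $a\in L^2$, define $g_a\ge0$ on $(0,\infty)$ by
\[
\int_{\R^n}F(|\xi|^2)|\widehat a(\xi)|^2\dd\xi=\int_0^\infty F(y)g_a(y)^2\dd y
\qquad\text{for all }F\ge0.
\]
The next lemma is proved by the Cauchy--Schwarz argument that is familiar from
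bilinear estimates for null forms \cite{KM}.

\begin{Lemma}\label{lem:bil}
If $a=P_\mu a\in L^2_\sigma$, then
\[
\|a\cdot\nabla a\|\le C\mu^\gamma\int_0^\infty y^{-1/4}g_a(y)\dd y
\int_0^\infty z^{1/4}g_a(z)\dd z .
\]
\end{Lemma}

\begin{proof}
Fix $\xi\ne0$. Write $\zeta=\xi-\eta$, $y=|\eta|^2$, $z=|\zeta|^2$, and let
$\varrho$ be the distance from $\eta$ to the line $\R\xi$. Then
$\varrho|\xi|=|\eta\wedge\zeta|\le\sqrt{yz}$, and $\varrho\le\sqrt\mu$ on the
support of $\widehat a$. Since $\widehat a(\eta)\cdot\eta=0$, we have
$|\widehat a(\eta)\cdot\zeta|\le\varrho|\xi|y^{-1/2}|\widehat a(\eta)|$.

In cylindrical coordinates about $\R\xi$, the change from
$(\eta\cdot\xi/|\xi|,\varrho)$ to $(y,z)$ has Jacobian $4\varrho|\xi|$. Thus
$\mathrm d\eta=\mathrm d\nu_{\xi,y,z}\dd y\dd z$, where $\nu_{\xi,y,z}$ is a
uniform measure on an $(n-2)$-sphere, of mass $c_n\varrho^{n-3}/|\xi|$. It
follows that $|\widehat{a\cdot\nabla a}(\xi)|\le C\iint I_{y,z}(\xi)\dd y\dd z$,
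with
\[
I_{y,z}(\xi)=\varrho|\xi|y^{-1/2}\int|\widehat a(\eta)|\,|\widehat a(\zeta)|
\dd\nu_{\xi,y,z}.
\]
Now $c_n\varrho^{n-1}|\xi|/y\le c_n\mu^{2\gamma}\sqrt{z/y}$, so the
Cauchy--Schwarz inequality gives, for almost every $(y,z)$,
\[
\|I_{y,z}\|^2\le c_n\mu^{2\gamma}\sqrt{z/y}
\iint|\widehat a(\eta)|^2|\widehat a(\zeta)|^2\dd\nu_{\xi,y,z}\dd\xi
=c_n\mu^{2\gamma}\sqrt{z/y}\;g_a(y)^2g_a(z)^2 .
\]
We conclude by Minkowski's inequality.
\end{proof}

\begin{Proposition}\label{prop:second}
Let $0\ne w_1=P_\mu w_1\in L^2_\sigma$, $v=e^{t\Delta}w_1$ and
$B=\PP\dv(v\otimes v)$. The equation $\partial_t\psi=\Delta\psi-B$ has a mild
solution in $L^2_\sigma$ such that $\|\psi(t)\|\lesssim\|v(t)\|^2$ for all
$t\ge0$.
\end{Proposition}

\begin{proof}
Constants may depend on $\mu$. Let $\Lambda=\|\nabla v\|^2/\|v\|^2\in(0,\mu]$
and $D=\|(\Delta+\Lambda)v\|$. Then
\begin{equation}\label{Lam}
(\|v\|^2)'=-2\Lambda\|v\|^2,\qquad \Lambda'=-2D^2/\|v\|^2\le0 .
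\end{equation}
We set
\[
\psi(t)=-\int_0^te^{(t-s)\Delta}Q_{2\Lambda(s)}B(s)\dd s
+\int_t^\infty e^{(t-s)\Delta}P_{2\Lambda(s)}B(s)\dd s .
\]
If the second integral converges absolutely, $\psi$ is a mild solution, by the
computation of Lemma~\ref{lem:G}\,(c). In both integrals, the operator acting
on $B(s)$ has norm at most $e^{2(s-t)\Lambda(s)}$. Fix $t$ and write $L=|s-t|$.

\emph{Times with $L\Lambda(s)\ge1$.} Let
$I_s=[\Lambda(s)-\frac1{2L},\Lambda(s)+\frac1{2L}]
\subset[\frac12\Lambda(s),\frac32\Lambda(s)]$ and
$A(s)=\int_{I_s}g_{v(s)}$. We have
\[
\int_{(0,\infty)\setminus I_s}\frac{y^{\pm1/2}}{(y-\Lambda)^2}\dd y
\le C\Lambda^{\pm1/2}L,\qquad
\int_0^\infty(y-\Lambda)^2g_{v(s)}^2\dd y=D^2 .
\]
Hence $\int y^{\pm1/4}g_{v(s)}\dd y\le C\Lambda^{\pm1/4}(A+L^{1/2}D)$, and
Lemma~\ref{lem:bil} gives
\[
\|B(s)\|\le C\bigl(A(s)^2+LD(s)^2\bigr).
\]
On $I_s$ we have
$e^{(s-t)\Lambda(s)}g_{v(s)}(y)=e^{(s-t)(\Lambda(s)-y)}g_{v(t)}(y)
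\le e^{1/2}g_{v(t)}(y)$, and $|I_s|=1/L$. Let $g^*$ be the decreasing
rearrangement of $g_{v(t)}$. By Hardy's inequality,
\[
\int_{\{L\Lambda\ge1\}}e^{2(s-t)\Lambda}A^2\dd s
\le2e\int_0^\infty\Bigl(\int_0^{1/L}g^*\Bigr)^2\mathrm dL
=2e\int_0^\infty\Bigl(\frac1x\int_0^xg^*\Bigr)^2\mathrm dx\le8e\|v(t)\|^2 .
\]
Next, by \eqref{Lam}, the positive function
$\Psi(s)=e^{2(s-t)\Lambda(s)}\|v(s)\|^2$ satisfies
$\Psi'=-4(s-t)e^{2(s-t)\Lambda}D^2$. Integrating on each side of $t$, we get
\[
\int_0^\infty e^{2(s-t)\Lambda}LD^2\dd s\le\tfrac12\Psi(t)=\tfrac12\|v(t)\|^2 .
\]
So these times contribute at most $C\|v(t)\|^2$.

\emph{Times $s>t$ with $L\Lambda(s)<1$.} Since
$|\widehat B|\le C|\xi|\|v\|^2$, we have
$\|P_{2\Lambda}B\|\le C\Lambda^{1+\gamma}\|v\|^2$. These times contribute at
most $C\int_t^\infty\Lambda\|v\|^2\dd s\le C\|v(t)\|^2$.

\emph{Times $s<t$ with $L\Lambda(s)<1$.} As $\Lambda$ is nonincreasing, they
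form an interval with endpoints $s_0$ and $t$, and $(t-s_0)\Lambda(s_0)\le1$.
By \eqref{Lam}, $\|v(s_0)\|\le e\|v(t)\|$. The Cauchy--Schwarz inequality in
$s$, applied at each frequency, bounds the contribution of this interval by
$(\int_{s_0}^t\|v\|_{L^4}^4\dd s)^{1/2}$. Finally,
\[
\|v\|_{L^4}\le C\|v\|_{\dot H^{n/4}}\le C\|v\|_{\dot H^{1/2}}
\le C\|v\|^{1/2}\|\nabla v\|^{1/2},
\]
because $v=P_\mu v$. So the contribution is at most
$C\|v(s_0)\|^2\le C\|v(t)\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
(i) If $u$ vanishes for large times, take $w=0$. Otherwise, let $v$ and $\psi$
be given by Propositions~\ref{prop:first} and~\ref{prop:second}. Then
$\|u(t)\|\sim\|v(t)\|$ and $E(t)\lesssim\|v(t)\|$. Define $t_k$ by
$\|v(t_k)\|=2^{-k}\|w_1\|$, so that $t_0=0$. The steps $\tau_k$ are
nondecreasing, by log-convexity. Let
\[
a_k=u(t_k)-\psi(t_k),\qquad r_k=a_{k+1}-e^{\tau_k\Delta}a_k .
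\]
By \eqref{step} and Proposition~\ref{prop:second}, $\|r_k\|\lesssim4^{-k}$. On
the other hand, $r_k$ is the Duhamel integral over $[t_k,t_{k+1}]$ of
$-\PP\dv(u\otimes u-v\otimes v)$, and
$\|u\otimes u-v\otimes v\|_{L^1}\lesssim\|v\|^{13/6}$. Hence
$|\widehat r_k(\xi)|\lesssim|\xi|\tau_k2^{-13k/6}$. Fix $\beta$ with
$4<\beta<2^{13/6}$. Then
\[
\|P_{\mu_k}r_k\|\lesssim\mu_k^{1+\gamma}\tau_k2^{-13k/6}
\lesssim\tau_0^{-\gamma}2^{-13k/6}.
\]
Lemma~\ref{lem:G} gives $\|(\G r)_k\|\lesssim4^{-k}$, and so there is $w$ with
$\|u(t_k)-e^{t_k\Delta}w\|\lesssim4^{-k}$. By \eqref{between},
$\|u(t)-e^{t\Delta}w\|\lesssim4^{-k}\lesssim\|v(t)\|^2$ on $[t_{k+1},t_{k+2}]$.

(ii) Take $t_k=2^k-1$ and $r_k=u(t_{k+1})-e^{\tau_k\Delta}u(t_k)$. By
\eqref{step}, $\|r_k\|\lesssim2^{-(2\alpha+\gamma)k}$. Apply
Lemma~\ref{lem:G}\,(b) and (c), and then \eqref{between}.
\end{proof}

For the converse we need some standard facts. When $n=2$, let $S(t)$ be the
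Navier--Stokes flow. The maps $S(t)$ and $S_\delta(t)$ are sequentially weakly
continuous on $L^2_\sigma$. This follows from local compactness and from
uniqueness in $L^\infty L^2\cap L^2\dot H^1$.

\begin{Lemma}\label{lem:comp}
Let $n\ge3$ and $\delta_m\to0$, and let $b_m\to b$ weakly in $L^2_\sigma$ and
strongly in $L^2_{\rm loc}$. Assume that $n\le4$, or that $\sup_m\|b_m\|_{H^n}$
is small enough. Then a subsequence of $u_m(t)=S_{\delta_m}(t)b_m$ converges
weakly in $L^2$, for every $t$, to a Leray solution with datum $b$. Under the
second assumption this solution is smooth for $t>0$.
\end{Lemma}

\begin{proof}
This is Leray's argument \cite{L}. Under the second assumption, the usual
estimate
\[
(\|u_m\|_{H^n}^2)'+2\|\nabla u_m\|_{H^n}^2
\le C\|u_m\|_{H^n}\|\nabla u_m\|_{H^n}^2
\]
bounds $u_m$ in $L^\infty H^n$, so any limit is smooth. Under either assumption,
$u_m$ is bounded in $L^3((0,T)\times\R^n)$ and its pressure is bounded in
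$L^{3/2}((0,T)\times\R^n)$. A subsequence converges to a weak solution, weakly
in $L^2$ for every $t$, and strongly in $L^2_{\rm loc}$ for $t=0$ and almost
every $t$. With a cutoff $\chi_R=\chi(\cdot/R)$, $R\ge1$, the local energy
identity gives
\[
\int\chi_R|u_m(t)|^2+2\int_s^t\!\!\int\chi_R|\nabla u_m|^2
\le\int\chi_R|u_m(s)|^2+C_T/R\qquad(s<t\le T).
\]
Letting $m\to\infty$ and then $R\to\infty$, we obtain \eqref{SEI}.
\end{proof}

\begin{Lemma}\label{lem:2d}
Let $n=2$ and $\|a\|,\|a+z\|\le M$. Then $\|S(t)(a+z)-S(t)a\|\le C_M\|z\|$ for
all $t$. Moreover, for $0\le\sigma<\tau$,
\[
\|S(\tau)(a+z)-S(\tau)a-e^{\tau\Delta}z\|
\le C_M\Bigl(\frac\sigma{\tau-\sigma}+\|S(\sigma)a\|+\|z\|\Bigr)\|z\|.
\]
\end{Lemma}

\begin{proof}
Let $U=S(t)a$, $U'=S(t)(a+z)$ and $Z=U'-U$. The classical stability estimate
bounds $Z$ by $C_M\|z\|$ in $L^\infty L^2\cap L^2\dot H^1$, hence in
$L^4_{t,x}$. We must estimate $\int_0^\tau e^{(\tau-s)\Delta}\PP\dv F\dd s$,
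where $F=Z\otimes U+U'\otimes Z$. For $s<\sigma$, the integrand has norm at most
$C(\tau-\sigma)^{-1}\|F\|_{L^1}\le C_M(\tau-\sigma)^{-1}\|z\|$. The integral
over $(\sigma,\tau)$ has norm at most
\[
\|F\|_{L^2((\sigma,\tau)\times\R^2)}
\le C\bigl(\|U(\sigma)\|+\|U'(\sigma)\|\bigr)\|Z\|_{L^4_{t,x}} .
\]
It remains to use $\|U'(\sigma)\|\le\|U(\sigma)\|+C_M\|z\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
For $n\ge3$ we write $S$ for $S_\delta$. All bounds are uniform in $\delta$.

\emph{The fixed point.} Let $\phi>0$ be a continuous log-convex function that
decreases to zero, and let $N=\phi(0)$. Define $t_k$ by $\phi(t_k)=2^{-k}N$.
The steps $\tau_k$ are nondecreasing. Let
\[
\K=\bigl\{(a_k)_{k\ge0}\subset L^2_\sigma:\
\|a_k-e^{t_k\Delta}w\|\le2^{-k}N\bigr\},\qquad
r_k(a)=S(\tau_k)a_k-e^{\tau_k\Delta}a_k .
\]
Suppose that
\begin{equation}\label{H}
\|e^{t\Delta}w\|\le\phi(t)\ \text{ for }t\ge t_1,\qquad
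48C_0\tau_0^{-\gamma}N\le1,\qquad \|r_0(a)\|\le N/12\ \text{ on }\K .
\end{equation}
For $k\ge1$ we have $\|a_k\|\le2^{1-k}N$. So \eqref{step} gives
$\|r_k(a)\|\le4^{-k}N/12$, and this holds for $k=0$ too. By
Lemma~\ref{lem:G}\,(a) with $\beta=3$, $\|(\G r(a))_k\|\le3^{-k}N$. Therefore
\[
a\mapsto\bigl(e^{t_k\Delta}w+(\G r(a))_k\bigr)_{k\ge0}
\]
maps $\K$ into itself. In the product of the weak topologies, $\K$ is convex,
compact and metrizable. The map is continuous, since each $r_k$ is weakly
continuous and the series converge uniformly. The Schauder--Tychonoff theorem
provides a fixed point, and $a_k=S(t_k)a_0$ by Lemma~\ref{lem:G}\,(c). Using
\eqref{between}, we see that $u(t)=S(t)a_0$ satisfies
\begin{equation}\label{out}
\|u(0)-w\|\le N,\qquad
\|u(t)-e^{t\Delta}w\|\le C3^{-k}\quad\text{for }t\ge t_{k+1},\ k\ge1 .
\end{equation}
In particular $\|u(t)-e^{t\Delta}w\|=o(\phi(t))$. Moreover, $a_0-w$ lies in the
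range of $P_{\mu_0}$. When $n\ge3$, the data $a_0$ therefore converge weakly in
$L^2$ and strongly in $L^2_{\rm loc}$ along some sequence $\delta\to0$. Whenever
Lemma~\ref{lem:comp} applies, it gives a Leray solution satisfying \eqref{out}.

(i) Let $\lambda=\inf\{\mu:P_\mu w\ne0\}$ and $\lambda<\mu\le\lambda+1$. Then
$\|e^{t\Delta}Q_\mu w\|=o(\|e^{t\Delta}w\|)$, so we may replace $w$ by
$P_\mu w$. Take $\phi(t)=\|e^{t\Delta}w\|$. Then $\tau_0\ge(\log2)/(\lambda+1)$,
and $N\to0$ as $\mu\downarrow\lambda$. So the first two conditions in \eqref{H}
hold for $\mu$ close to $\lambda$. The third follows from \eqref{step}, because
$\|a_0\|\le2N$. Since $\mu_0\le2(\lambda+1)$, the datum $a_0$ has its spectrum
in a fixed ball. It is thus as small in $H^n$ as we wish, and
Lemma~\ref{lem:comp} applies.

(ii) It is enough to obtain $\|u(0)-w\|\le3\epsilon$ for small $\epsilon$.
Choose $\mu$ with $\|P_\mu w\|\le\epsilon$, and let
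\[
\phi(t)=\|e^{t\Delta}P_\mu w\|+2\epsilon e^{-t/T}.
\]
This is log-convex, as a sum of log-convex functions. We have
$2\epsilon\le N\le3\epsilon$, and $\tau_0\ge T\log\frac43\ge T/4$. For large
$T$ and $t\ge T/4$,
\[
\|e^{t\Delta}Q_\mu w\|\le e^{-\mu t}\|w\|\le2\epsilon e^{-t/T}.
\]
So the first two conditions in \eqref{H} hold if $\epsilon$ is small and $T$ is
large. If $n\ge3$, then $\|r_0(a)\|\le C_0\tau_0^{-\gamma}(\|w\|+N)^2$, which
tends to zero as $T\to\infty$. If $n=2$, apply Lemma~\ref{lem:2d} to $w$ and
$z=a_0-w$, with $M=\|w\|+1$ and $\sigma=\sqrt{\tau_0}$. As
$\|S(t)w\|+\|e^{t\Delta}w\|\to0$, we get $\|r_0(a)\|\le C_MN^2+o(1)$ as
$T\to\infty$. In both cases the third condition holds once we choose $\epsilon$
small and then $T$ large. Now \eqref{out} gives the result, with $c=1/T$.
\end{proof}

\begin{Remark}\label{rem:sharp}
The rate in Theorem~\ref{th:A}\,(ii) is optimal for every $\alpha>0$. Let
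\begin{equation}\label{omega}
\omega(\xi)=i|\xi|^{-1}(\xi_2,-\xi_1,0,\dots,0)\,
\mathbf 1_{\{2|\xi_1|\le|\xi_2|\}},
\end{equation}
so that $|\omega_1|\ge2|\omega_2|$. The heat flow defined by
$\widehat V(\xi,t)=e^{-t|\xi|^2}|\xi|^{2\alpha-n/2}\omega(\xi)$ is self-similar,
with $\|V(t)\|=ct^{-\alpha}$. Theorem~\ref{th:B}, applied to $P_1V(0)$, gives a
solution with $\|u(t)-V(t)\|=o(t^{-\alpha})$. Let
$\theta(t)=u(2t)-e^{t\Delta}u(t)$. By \eqref{Duh} and scaling, as $t\to\infty$,
\[
t^{2\alpha-1/2}\,\widehat\theta(\zeta/\sqrt t,t)\to-i\PP(\zeta)H(\zeta)\zeta,
\qquad
H(\zeta)=\int_1^2e^{-(2-s)|\zeta|^2}\,\widehat{V\otimes V}(\zeta,s)\dd s .
\]
The matrix $H$ is continuous and $H_{11}(0)>H_{22}(0)$. So some direction is not
an eigenvector of $H(0)$, and the limit is nonzero on an open set. By Fatou's
lemma, $\|\theta(t)\|\gtrsim t^{-2\alpha-\gamma}$ for large $t$. But for any
$w$,
\[
\|\theta(t)\|\le\|u(2t)-e^{2t\Delta}w\|+\|u(t)-e^{t\Delta}w\|.
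\]
Hence no $w$ gives an error $o(t^{-2\alpha-\gamma})$. Taking $\alpha$ large, we
see that the exponent $2$ in Theorem~\ref{th:A}\,(i) cannot be increased in any
dimension.
\end{Remark}

\section{Applications}

\subsection{Two-sided estimates at prescribed rates}

We can now list all the possible laws of energy decay.

\begin{Corollary}\label{cor:laws}
\textup{(i)} Let $n\ge2$ and let $\Phi$ be a positive function. There is a Leray
solution with $\|u(t)\|^2\sim\Phi(t)$ if and only if
$\Phi(t)\sim\int_0^\infty e^{-\lambda t}m(\lambda)\dd\lambda$ for some nonzero
$m\ge0$ in $L^1(0,\infty)$.

\textup{(ii)} If $2\le n\le4$, the data of exponentially decaying Leray
solutions are dense in $L^2_\sigma$.
\end{Corollary}

\begin{proof}
By Plancherel's theorem, these Laplace transforms are exactly the functions
$\|e^{t\Delta}w\|^2$ with $0\ne w\in L^2_\sigma$. So (i) follows from
Theorems~\ref{th:A}\,(i) and~\ref{th:B}\,(i). For (ii), apply
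Theorem~\ref{th:B}\,(ii) to $w=Q_\mu u_0$ with $\mu$ small.
\end{proof}

For instance, the laws $(\log t)^{-a}$, $t^{-a}$, $e^{-t^b}$ and
$t^{-a}e^{-ct}$ all occur, for $a,c>0$ and $0<b<1$, while $e^{-ct}$ does not.
Assertion (ii) complements \cite[Theorem~3.3]{BPZ}, by which the solutions with
algebraic decay form a meager set.

\subsection{On the genericity of algebraic decays at and beyond the critical
rate}

For $\alpha>0$, let $\D_\alpha$ be the class of Leray solutions with
$\|u(t)\|\lesssim(1+t)^{-\alpha}$, and let
\[
\T_\alpha=\bigl\{u\in\D_\alpha:\
\liminf_{t\to\infty}t^\alpha\|u(t)\|>0\bigr\}
\]
be the subclass with two-sided bounds. Let $X_\alpha$ be the Banach space of all
$a\in L^2_\sigma$ such that
\[
\|a\|_{X_\alpha}=\sup_{t\ge0}(1+t)^\alpha\|e^{t\Delta}a\|<\infty .
\]
It coincides with $\dot B^{-2\alpha}_{2,\infty}\cap L^2_\sigma$, with an
equivalent norm \cite[Chapter~2]{BCD}. In \cite[Theorem~3.4]{BPZ}, the class
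$\D_\alpha$ carries the initial topology of the map $I:\D_\alpha\to X_\alpha$,
$I(u)=u_0$, and $\T_\alpha$ is shown to be residual for $\alpha<\alpha_*$. Our
first result completes this statement.

\begin{Theorem}\label{th:end}
Let $n\ge2$.
\begin{itemize}
\item[(i)] With the solutions and the topology of \cite{BPZ}, $\D_{\alpha_*}$ is
a Baire space, and $\T_{\alpha_*}$ contains a dense open subset of it.
\item[(ii)] There is a smooth, exponentially decaying Leray solution such that
$\|e^{t\Delta}u_0\|\gtrsim(1+t)^{-\alpha_*}$. Hence $I$ does not map $\D_\alpha$
into $X_\alpha$ for any $\alpha>\alpha_*$.
\end{itemize}
\end{Theorem}

A phenomenon close to (ii) was observed in the plane by Gallay and Wayne
\cite{GW1}. To go beyond $\alpha_*$, we set
\[
d_\alpha(u,u')=\limsup_{t\to\infty}t^\alpha\|u(t)-u'(t)\|.
\]
For $\alpha<\alpha_*$, Theorem~\ref{th:W} shows that
$d_\alpha(u,u')=\limsup_{t\to\infty}t^\alpha\|e^{t\Delta}(u_0-u_0')\|$. This is
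the low-frequency part of the distance used in \cite{BPZ}.

\begin{Theorem}\label{th:gen}
Let $n\ge2$ and $\alpha>0$. The pseudometric space $(\D_\alpha,d_\alpha)$ is
complete, hence a Baire space, and $\T_\alpha$ is open and dense in it.
Moreover:
\begin{itemize}
\item[(i)] if $n\le4$, then $\T_\alpha$ is also open and dense for the finer
pseudometric $\|u_0-u_0'\|+d_\alpha(u,u')$;
\item[(ii)] if $n=2$, then $\D_\alpha$ is complete for the metric
$\sup_{t\ge0}(1+t)^\alpha\|u(t)-u'(t)\|$, and $\T_\alpha$ is open and dense for
this metric.
\end{itemize}
\end{Theorem}

The proofs use a lemma and a proposition. The lemma is a variant of the
perturbation in \cite[Proposition~3.7]{BPZ}. The proposition is a low-frequency
form of the expansions of \cite{FM,MS}. For $a\in L^2_\sigma$ and a real matrix
$K$, write
\[
\ell_t(a,K)=\|\widehat a(\xi)-i\PP(\xi)K\xi\|_{L^2(\{|\xi|^2\le1/t\})}.
\]
Observe that $\ell_t(a,0)\le e\|e^{t\Delta}a\|$.

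\begin{Lemma}\label{lem:f}
Let $\alpha>0$ and $a\in L^2_\sigma$. There are $c>0$ and $f$ with
$\|f\|_{X_\alpha}\le\frac12$ such that
$\ell_t(a+\epsilon f,K)\ge c\,\epsilon\,t^{-\alpha}$ for all $\epsilon>0$, all
$t\ge1$ and all $K$.
\end{Lemma}

\begin{proof}
For $j\ge0$, the fields of $L^2_\sigma$ with spectrum in
$\{2^{-j-1}<|\xi|^2\le2^{-j}\}$ form an infinite-dimensional space. Choose in it
a unit vector $e_j$ such that $\widehat e_j$ is orthogonal to $\widehat a$ and
to all the functions $i\PP(\xi)K\xi$. The field
$f=c_1\sum_{j\ge0}2^{-\alpha j}e_j$ satisfies
\[
\|e^{t\Delta}f\|^2\le c_1^2\sum_{j\ge0}4^{-\alpha j}e^{-2^{-j}t}
\le Cc_1^2(1+t)^{-2\alpha},
\]
so $\|f\|_{X_\alpha}\le\frac12$ for small $c_1>0$. If $2^{j-1}<t\le2^j$, pairing
with $\widehat e_j$ gives $\ell_t(a+\epsilon f,K)\ge c_1\epsilon2^{-\alpha j}$.
\end{proof}

\begin{Proposition}\label{prop:K}
Let $u$ be a weak solution with $\int_0^\infty\|u\|^2\dd s<\infty$, and let
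$K=\int_0^\infty\widehat{u\otimes u}(0,s)\dd s$. Then
$\ell_t(u_0,K)\le e\|u(t)\|+o(t^{-\alpha_*})$.
\end{Proposition}

\begin{proof}
By \eqref{Duh},
\[
e^{t|\xi|^2}\widehat u(\xi,t)=\widehat u_0(\xi)-i\PP(\xi)K_t(\xi)\xi,\qquad
K_t(\xi)=\int_0^te^{s|\xi|^2}\,\widehat{u\otimes u}(\xi,s)\dd s .
\]
By dominated convergence, $\sup_{|\xi|^2\le1/t}|K_t(\xi)-K|\to0$. The $L^2$-norm
of $|\xi|$ on this ball is a constant times $t^{-\alpha_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:end}]
(i) For $a\in X_{\alpha_*}$, let
$m(a)=\liminf_{t\to\infty}t^{\alpha_*}\inf_K\ell_t(a,K)$. Then
$|m(a)-m(b)|\le e\|a-b\|_{X_{\alpha_*}}$. So $\mathcal O=\{m>0\}$ is open in
$X_{\alpha_*}$, and it is dense by Lemma~\ref{lem:f}. As $2\alpha_*>1$,
Proposition~\ref{prop:K} gives $I^{-1}(\mathcal O)\subset\T_{\alpha_*}$. By
Theorem~\ref{th:W} and the existence of solutions for all data, $I$ maps
$\D_{\alpha_*}$ onto $X_{\alpha_*}$. For the initial topology of a map onto a
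Baire space, the domain is a Baire space and preimages of dense open sets are
dense and open \cite[Lemma~3.5 and its proof]{BPZ}.

(ii) Let $\widehat w=\omega\,\mathbf 1_{\{1\le|\xi|\le2\}}$, with $\omega$ as in
\eqref{omega}, and let $u$ be given by Theorem~\ref{th:B}\,(i). It decays
exponentially, and its first two components satisfy $\|u_1(t)\|>\|u_2(t)\|$ for
large $t$. After a translation in time, the matrix of Proposition~\ref{prop:K}
thus has $K_{11}>K_{22}$. Then $\PP(\xi)K\xi\not\equiv0$, and
$\ell_t(0,K)=ct^{-\alpha_*}$ with $c>0$. Hence
\[
e\|e^{t\Delta}u_0\|\ge\ell_t(u_0,0)\ge\ell_t(0,K)-\ell_t(u_0,K)
\ge(c-o(1))\,t^{-\alpha_*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Let $p(a)=\limsup_{t\to\infty}t^\alpha\|e^{t\Delta}a\|$. By
Theorem~\ref{th:A}\,(ii), every $u\in\D_\alpha$ has a \emph{profile}, that is, a
field $w\in X_\alpha$ with $\|u(t)-e^{t\Delta}w\|=o(t^{-\alpha})$. By
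Theorem~\ref{th:B}\,(i), every $w\in X_\alpha$ is the profile of some
$u\in\D_\alpha$. Clearly $d_\alpha(u,u')=p(w-w')$.

For completeness, it suffices to show that a series in $X_\alpha$ with
$\sum p(w_j)<\infty$ converges for the seminorm $p$. We have $p(Q_\mu a)=0$ for
all $\mu>0$. Also $\limsup_{\mu\to0}\|P_\mu a\|_{X_\alpha}\le p(a)$, as one sees
by treating large and bounded times separately. Choose $\lambda_j>0$ with
$\|P_{\lambda_j}w_j\|_{X_\alpha}\le p(w_j)+2^{-j}$. Then
$\sum P_{\lambda_j}w_j$ converges in $X_\alpha$, and its sum is a $p$-limit of
$\sum w_j$.

The function $u\mapsto\liminf_{t\to\infty}t^\alpha\|u(t)\|$ is $1$-Lipschitz for
$d_\alpha$. So $\T_\alpha$ is open in all three topologies. To prove density,
fix $u\in\D_\alpha$ with profile $w$, and let $f$ be given by Lemma~\ref{lem:f}
for $a=w$. Then
\begin{equation}\label{low}
\|e^{t\Delta}(w+\epsilon f)\|\ge e^{-1}c\,\epsilon\,t^{-\alpha}\qquad(t\ge1).
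\end{equation}
Any solution $u'$ with profile $w+\epsilon f$ therefore lies in $\T_\alpha$, and
$d_\alpha(u,u')\le\epsilon$.

(i) Let $\tilde w=Q_\mu u_0+P_\mu(w+\epsilon f)$, with $\mu$ so small that
$\|\tilde w-u_0\|\le\epsilon$. Since $p(\tilde w-w-\epsilon f)=0$,
Theorem~\ref{th:B}\,(ii) applied to $\tilde w$ gives a solution $u'$ with
profile $w+\epsilon f$ and $\|u'_0-u_0\|\le2\epsilon$.

(ii) Completeness follows from the first assertion of Lemma~\ref{lem:2d}. For
density, let $T>1$, $0<\epsilon\le1$ and $t_k=(2^k-1)T$. On the set of sequences
$z=(z_k)$ in $L^2_\sigma$ with $\|z_k\|\le\epsilon2^{-\alpha k}$, define
\[
r_k(z)=S(\tau_k)\bigl(u(t_k)+z_k\bigr)-u(t_{k+1})-e^{\tau_k\Delta}z_k .
\]
Apply Lemma~\ref{lem:2d} with $M=\|u_0\|+1$, taking $\sigma=\sqrt T$ if $k=0$
and $\sigma=0$ if $k\ge1$. Since $\|u(t_k)\|\le C_uT^{-\alpha}2^{-\alpha k}$ for
$k\ge1$, we obtain
\[
\|r_k(z)\|\le C_u\bigl(\epsilon+\kappa(T)\bigr)\,\epsilon\,4^{-\alpha k}
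\qquad(k\ge0),
\]
where $\kappa(T)\to0$ as $T\to\infty$. Fix $T$ large. By
Lemma~\ref{lem:G}\,(b), for all small $\epsilon$ we have
$\|(\G r(z))_k\|\le\frac12\epsilon4^{-\alpha k}$. Also
$\|e^{t_k\Delta}f\|\le\frac122^{-\alpha k}$. As in the proof of
Theorem~\ref{th:B}, the Schauder--Tychonoff theorem gives a sequence with
\[
z_k=\epsilon e^{t_k\Delta}f+(\G r(z))_k .
\]
By Lemma~\ref{lem:G}\,(c), the solution $u'(t)=S(t)(u_0+z_0)$ satisfies
$u'(t_k)=u(t_k)+z_k$. By Lemma~\ref{lem:2d},
$\|u'(t)-u(t)\|\le C_M\epsilon2^{-\alpha k}$ on $[t_k,t_{k+1}]$. Hence
\[
\sup_{t\ge0}(1+t)^\alpha\|u'(t)-u(t)\|\le C_M(2T)^\alpha\epsilon,
\]
which is arbitrarily small. Finally,
$\|u'(t_k)-e^{t_k\Delta}(w+\epsilon f)\|=o(2^{-\alpha k})$. By \eqref{low} and
the monotonicity of the energy, $u'\in\T_\alpha$.
\end{proof}

\end{document}
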